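\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}
\newcommand{\againname}{}
\newtheorem*{againthm}{\againname}
\newenvironment{restate}[1]
  {\renewcommand{\againname}{Theorem~\ref{#1}}\begin{againthm}}{\end{againthm}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\textbf{Bisecting Trees and Forests}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is bisectable if it is the edge-disjoint union of two isomorphic subgraphs. Alon, Caro and Krasikov (1993) proved that every tree with $m$ edges can be made bisectable by deleting $O(m/\log\log m)$ edges, and that $O(\log^2 m)$ deletions suffice for star forests. We improve the first bound to $O(\sqrt m)$. We also show that no polylogarithmic bound holds for trees, by constructing trees that need $2^{\Omega(\sqrt{\log m})}$ deletions. Finally, we determine the worst case for forests of small radius. It is $\Theta(\log m)$ for star forests and $2^{(\log m)^{1/2+o(1)}}$ for forests of radius at most $2$.
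\end{abstract}

\section{Introduction}

A graph is \textit{bisectable} if its edges can be partitioned into two isomorphic subgraphs. A \textit{bisection} of a graph $G$ deletes some edges and colours the others red or blue, so that the red and blue spanning subgraphs are isomorphic. Let $R(G)$ be the minimum number of deleted edges in a bisection of $G$. Logarithms are binary unless stated otherwise, and $[n]:=\{1,\dots,n\}$.

Partitions of a graph into isomorphic subgraphs were studied systematically in a series of papers beginning with Harary, Robinson and Wormald \cite{HRW}. Jacobson and Sch\"onheim asked how large a bisectable subgraph is guaranteed in a graph with $m$ edges. Following Erd\H{o}s, Pach and Pyber \cite{EPP}, Lee, Loh and Sudakov \cite{LLS} showed that the answer is $\Theta((m\log m)^{2/3})$. So in general almost every edge must be deleted.

Trees behave differently, and have received particular attention \cite{ACK,HR,HH}. Graham and Robinson showed that deciding whether a tree is bisectable is NP-hard; see \cite{HR,LLS}. On the other hand, Alon, Caro and Krasikov \cite{ACK} proved that every tree $T$ with $m$ edges satisfies
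\begin{equation}\label{eq:ack}
R(T)=O(m/\log\log m).
\end{equation}
For a \textit{star forest} $F$, in which every component is a star, they proved the much stronger bound $R(F)=O(\log^2m)$. Lee, Loh and Sudakov \cite{LLS} record (\ref{eq:ack}) as the best general result on trees, and we know of no later improvement.

\subsection{Bounding $R$ on trees}

The results of \cite{ACK} leave open whether the worst case for trees is nearly linear, polylogarithmic, or in between. We show that it is in between. Our upper bound holds even if both colour classes are required to be star forests. Let $R^*(G)\geq R(G)$ be the minimum number of deleted edges in a bisection of this kind.

\begin{theorem}\label{thm:upper}
Every forest $F$ with $m$ edges has $R(F)\leq R^*(F)\leq 576\sqrt m$. Moreover, for every large $m$ there is a tree $T$ with $m$ edges and $R^*(T)=\Omega(\sqrt m)$.
\end{theorem}

In the other direction, the polylogarithmic bound for star forests does not extend to trees. It fails as soon as one more level of vertices is allowed. Say that a forest has \textit{radius at most $h$} if each component has a vertex within distance $h$ of every vertex of that component.

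\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that for every large $m$ there is a tree $T$ with $m$ edges and $R(T)\geq 2^{c\sqrt{\log m}}$. The same holds for forests of radius at most $2$.
\end{theorem}

A gap remains between Theorems \ref{thm:upper} and \ref{thm:lower}. We determine the worst-case order of $R^*$ on trees, but not that of $R$.

\subsection{Bounding $R$ with given radius}

For small radius we close the gap. The forests of radius at most $1$ are the star forests, and here we replace the $O(\log^2m)$ bound of \cite{ACK} by a tight one.

\begin{theorem}\label{thm:stars}
Every star forest $F$ with $m\geq1$ edges has $R(F)\leq 2\log m+2$. Moreover, for every large $m$ there is a star forest $F$ with $m$ edges and $R(F)=\Omega(\log m)$.
\end{theorem}

The lower bound in Theorem \ref{thm:stars} is an easy example, for which we claim no novelty. For radius $2$ we show that the exponent $\frac12$ in Theorem \ref{thm:lower} is best possible.

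\begin{theorem}\label{thm:radius}
Every forest $F$ of radius at most $2$ with $m$ edges has $R(F)\leq 2^{O(\sqrt{\log m\log\log m})}$.
\end{theorem}

The upper bounds in Theorems \ref{thm:upper} and \ref{thm:radius} rest on the classical pigeonhole argument for equal subset sums. When there are more configurations than multisets, two configurations have the same multiset, and their common part can be cancelled. Wilson and Wood \cite{WW} use the argument in this form to find paths whose two halves have the same multiset of colours. The other standard tools are credited where they appear, and all proofs are self-contained.

\section{Lower Bounds}\label{sec:lower}

\subsection{Arbitrary bisections}

We first prove Theorem \ref{thm:lower}. The construction has many vertices of large degree, on widely separated scales. The degrees satisfy no short additive relation, which forces most of these vertices to have both their red degree and their blue degree on their own scale. The isomorphism must then preserve the scale of most vertices, and we arrange the scales so that it cannot.

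Fix an integer $r\geq4$ and let
\[
L:=256r,\qquad n:=r2^r,\qquad A:=(2n+1)^{30},\qquad Q:=32A.
\]
We make two greedy choices. The first is Gilbert's construction of a code \cite{Gilbert}. A word in $[256]^r$ agrees in more than $r/4$ positions with at most $2^r256^{3r/4}=2^{7r}$ words. There are $2^{8r}$ words, so we can choose $2^r$ of them that pairwise agree in at most $r/4$ positions. Replace each chosen word $w$ by the set $\{256(j-1)+w_j:j\in[r]\}$. This gives $2^r$ subsets of $[L]$, each of size $r$, any two of which share at most $r/4$ elements.

For each of these sets introduce a vertex $p$, called a \textit{centre}, and denote the set by $S_p$. For each $i\in S_p$ join $p$ to a new vertex $u$. We say that $u$ is \textit{heavy}, that it has \textit{level} $\lambda(u):=i$, and that $pu$ is its \textit{stem}. There are $n$ heavy vertices.

Second, choose an integer $a_u\in[A]$ for each heavy vertex $u$ in turn, avoiding every sum $\pm a_{u_1}\pm\dots\pm a_{u_k}$ over $k\leq30$ distinct earlier vertices. This is possible because there are at most $A$ such sums and the empty one is not in $[A]$. Hence
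\begin{equation}\label{eq:generic}
\pm a_{u_1}\pm\dots\pm a_{u_k}\neq0\quad\text{for distinct $u_1,\dots,u_k$ with $1\leq k\leq31$.}
\end{equation}
Attach leaves to each heavy vertex $u$ until its degree is $a_uQ^{\lambda(u)}$. Call the resulting forest $F_r$. It has radius at most $2$.

\begin{lemma}\label{lem:lower}
Let $G$ be obtained from $F_r$ by adding new vertices, and adding edges whose ends are centres or new vertices. If every vertex that is not heavy has degree at most $Q/4$, then $R(G)\geq n/4$.
\end{lemma}

\begin{proof}
Suppose that some bisection of $G$ deletes $\rho<n/4$ edges. Let $\varphi$ be a permutation of $V(G)$ that maps the red subgraph onto the blue subgraph. Write $x_v$ and $y_v$ for the red and blue degrees of $v$, so that $x_v=y_{\varphi(v)}$.

For $i\geq1$ let $\theta_i:=Q^i/4$. Since $AQ^{i-1}<\theta_i$, every vertex of degree greater than $\theta_i$ is heavy and has level at least $i$. Call a heavy vertex $u$ \textit{good} if both $x_u$ and $y_u$ exceed $\theta_{\lambda(u)}$, and \textit{bad} otherwise.

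\begin{claim*}
At most $n/16$ heavy vertices are bad.
\end{claim*}

\begin{proof}
Fix $i\in[L]$. Form a digraph on $V(G)$ with an arc from $v$ to $\varphi(v)$ whenever $x_v>\theta_i$. A vertex $v$ has an outgoing arc if and only if $x_v>\theta_i$, and an incoming arc if and only if $y_v>\theta_i$. Each component is a directed cycle or a directed path, possibly with one vertex. Each bad vertex of level $i$ is an end of a path component.

Let $v_1,\dots,v_k$ be a path component that contains a vertex of level $i$. All its vertices are heavy and have level at least $i$. We have $x_{v_j}=y_{v_{j+1}}$ for $j<k$, while $y_{v_1}$ and $x_{v_k}$ are at most $\theta_i$. Therefore
\[
\Bigl|\sum_{j=1}^k(-1)^j(x_{v_j}+y_{v_j})\Bigr|
=\bigl|-y_{v_1}+(-1)^kx_{v_k}\bigr|\leq Q^i/2.
\]
No two heavy vertices are adjacent, so restoring the deleted edges changes this sum by at most $\rho<Q/2$. Thus $\sum_j(-1)^j\deg(v_j)$ has absolute value less than $Q^i$. It is a multiple of $Q^i$, so it is zero. Dividing by $Q^i$ and reducing modulo $Q$ gives
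\[
\sum_{j\,:\,\lambda(v_j)=i}(-1)^ja_{v_j}\equiv0\pmod Q.
\]
If this sum had at most $31$ terms, then it would be non-zero by (\ref{eq:generic}) and have absolute value at most $31A<Q$, which is impossible. So the path contains at least $32$ vertices of level $i$. At most two of them are bad. Hence at most one sixteenth of the vertices of level $i$ are bad.
\end{proof}

If $u$ is good then $y_{\varphi(u)}=x_u>\theta_1$, so $\varphi(u)$ is heavy. Call a red stem $pu$ \textit{tame} if both $u$ and $\varphi(u)$ are good. By the claim, at most $n/8$ red stems are not tame. The red and blue degrees of a good vertex of level $i$ lie strictly between $\theta_i$ and $\theta_{i+1}$. So $\lambda(\varphi(u))=\lambda(u)$ whenever $pu$ is tame.

Suppose that a centre $p$ is incident with at least two tame stems. Then $\varphi(p)$ has two heavy neighbours, so it is a centre. For each tame stem $pu$, the vertex $\varphi(u)$ is the unique heavy neighbour of $\varphi(p)$ with level $\lambda(u)$. If $\varphi(p)=p$ then $\varphi(u)=u$, and $pu$ is both red and blue. Thus $\varphi(p)\neq p$, and the number of tame stems at $p$ is at most $|S_p\cap S_{\varphi(p)}|\leq r/4$.

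Since $r\geq4$, every centre is therefore incident with at most $r/4$ tame stems. So there are at most $n/4+n/8=3n/8$ red stems. The same argument with $\varphi^{-1}$ shows that there are at most $3n/8$ blue stems. Hence at least $n/4$ stems are deleted, which is a contradiction.
\end{proof}

\begin{restate}{thm:lower}
There is a constant $c>0$ such that for every large $m$ there is a tree $T$ with $m$ edges and $R(T)\geq 2^{c\sqrt{\log m}}$. The same holds for forests of radius at most $2$.
\end{restate}

\begin{proof}
The forest $F_r$ has at most $nAQ^L$ edges. Since $\log Q=O(r)$ and $L=O(r)$, there is a constant $C$ such that $|E(F_r)|+2^r\leq2^{Cr^2}$ for all $r\geq4$. Let $r:=\lfloor\sqrt{(\log m)/C}\rfloor$. To obtain a tree with $m$ edges, add a path through all the centres and a suitable number of new vertices. To obtain a forest of radius at most $2$, add isolated edges instead. In both cases every vertex that is not heavy has degree at most $r+2\leq Q/4$. By Lemma \ref{lem:lower}, every bisection deletes at least $n/4\geq2^r$ edges.
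\end{proof}

Lemma \ref{lem:lower} also applies if all the centres are joined to one new vertex. So no polylogarithmic bound holds even for trees of radius $3$.

\subsection{Bisections into star forests}

The next two lemmas give the lower bounds in Theorems \ref{thm:upper} and \ref{thm:stars}.

\begin{lemma}\label{lem:starlower}
If $n(n+3)/2\leq m$, then there is a tree $T$ with $m$ edges and $R^*(T)\geq n/3-3$.
\end{lemma}

\begin{proof}
Let $T$ have a root $p$ with children $u_1,\dots,u_n$, where $u_i$ is adjacent to $i$ further leaves. Attach leaves to $p$ until there are $m$ edges. Consider a bisection into star forests that deletes $\rho$ edges. Call $u_i$ \textit{pure} if no edge at $u_i$ is deleted and $pu_i$ is the only edge of its colour at $u_i$.

Suppose that $u_i$ is impure but no edge at $u_i$ is deleted. Then $pu_i$ is the only edge of its colour at $p$, since there is no monochromatic path with three edges. So at most $\rho+2$ of the $u_i$ are impure.

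A pure vertex $u_i$ with $i\geq2$ has degree $i$ in one colour, so some vertex has degree $i$ in the other colour. This vertex is $p$ or is impure, and it serves at most two values of $i$. Therefore $n-1-(\rho+2)\leq2(\rho+3)$, as required.
\end{proof}

\begin{lemma}\label{lem:powers}
Let $F$ consist of stars with $3,3^2,\dots,3^k$ edges, together with any number of isolated edges. Then $R(F)\geq k/2$.
\end{lemma}

\begin{proof}
Suppose that a bisection deletes $\rho<k/2$ edges. We show by downward induction that for $i>k/2$, the star with $3^i$ edges has equally many red and blue edges. The larger stars contribute the same components to both colours, so they may be ignored. Since $\rho<i\leq3^{i-1}$, one colour class of this star has at least $(3^i-\rho)/2>3^{i-1}$ edges. Only the other colour class of the same star can match it, which completes the induction. As $3^i$ is odd, each of these stars loses an edge. Thus $\rho\geq k/2$, which is a contradiction.
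\end{proof}

\section{Upper bounds for $R$ on trees}\label{sec:upper}

In this section we prove Theorem \ref{thm:upper}. We cut the forest into pieces, each of which has two opposite colourings by stars. Once there are about $\sqrt m$ pieces, there are more sets of pieces than multisets of stars. We start with the two counting facts that make this precise.

\begin{lemma}\label{lem:cancel}
Let each element of a finite set $X$ be assigned an integer vector. If the sums over subsets of $X$ take fewer than $2^{|X|}$ values, then there are disjoint sets $I,J\subseteq X$, not both empty, with the same sum.
\end{lemma}

\begin{proof}
Take two distinct subsets with the same sum and remove their intersection from both.
\end{proof}

The second fact is a standard weak form of the Hardy--Ramanujan estimate for partitions \cite{HaRa}.

\begin{lemma}\label{lem:partitions}
For $M>0$, there are fewer than $2^{6\sqrt M}$ ordered pairs of multisets of positive integers whose entries have total sum at most $M$.
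\end{lemma}

\begin{proof}
For every $t>0$ the number of pairs is at most $e^{tM}\prod_{i\geq1}(1-e^{-ti})^{-2}$. Moreover,
\[
-\sum_{i\geq1}\ln(1-e^{-ti})=\sum_{j\geq1}\frac1{j(e^{tj}-1)}\leq\frac{\pi^2}{6t}.
\]
Taking $t=2/\sqrt M$ gives the bound $e^{(2+\pi^2/6)\sqrt M}<2^{6\sqrt M}$.
\end{proof}

We now describe the pieces. A \textit{paired forest} is a rooted forest in which some of the roots are designated as \textit{hubs}, and the child edges of each hub are partitioned into pairs. When an edge is deleted, its lower end becomes a root that is not a hub. A \textit{block} is either
\begin{itemize}
\item the edge set of a non-trivial component whose root is not a hub, or
\item a pair of edges at a hub, together with all the edges below them.
\end{itemize}
The blocks partition the edges. If a vertex is not a hub, then all its edges lie in one block.

A red--blue colouring of a block is \textit{alternating} if paired edges have different colours and, at each vertex that is not a hub, the child edges have a common colour that differs from the colour of the parent edge, if there is one. Each block has exactly two alternating colourings, and swapping the colours exchanges them.

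Suppose that every block has an alternating colouring. A vertex with a parent edge is not a hub, so none of its child edges has the colour of its parent edge. Hence each non-trivial monochromatic component is a star, formed by child edges of a single vertex. The red and blue stars at a hub have equal size. Every other such star lies within one block, and we call it an \textit{inner star} of that block. A set of blocks is \textit{balanced} if its members have alternating colourings in which the red inner stars and the blue inner stars have the same multiset of sizes. A disjoint union of balanced sets is balanced. If the set of all blocks is balanced, then the paired forest is the edge-disjoint union of two isomorphic star forests.

\begin{lemma}\label{lem:balanced}
Let $M>0$. Every set of at least $6\sqrt M$ blocks, with at most $M$ edges in total, has a non-empty balanced subset.
\end{lemma}

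\begin{proof}
Fix an alternating colouring of each block. Assign to the block the vector that counts its inner stars of each colour and each size. A subset sum describes an ordered pair of multisets with total sum at most $M$. By Lemmas \ref{lem:cancel} and \ref{lem:partitions}, there are disjoint sets $I$ and $J$ of blocks, not both empty, that have the same red multiset $P$ and the same blue multiset $P'$. Swap the colours on $J$. Then the red and blue multisets of $I\cup J$ both equal the multiset sum of $P$ and $P'$.
\end{proof}

The next lemma produces small blocks. Its cost does not depend on the degrees.

\begin{lemma}\label{lem:cut}
Let $\mathcal X$ be a set of blocks with at most $M$ edges in total, and let $s$ be a positive integer. By deleting at most $3M/s$ of these edges and creating new hubs, we can replace $\mathcal X$ by blocks with at most $2s$ edges each. All other blocks, and their inner stars, are unchanged.
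\end{lemma}

\begin{proof}
Call a vertex \textit{large} if it is not a hub, its edges come from $\mathcal X$, and at least $s$ edges currently lie below it. While there is a large vertex, choose one, say $v$, with no large proper descendant, and do the following.
\begin{itemize}
\item Delete the parent edge of $v$, if there is one. If this edge belongs to a pair, delete the other edge of the pair too.
\item If $v$ has an odd number of child edges, delete one of them.
\item Make $v$ a hub, and pair its child edges arbitrarily.
\end{itemize}
This step deletes at most three edges, leaves a paired forest, and affects only the block containing the edges at $v$.

Charge the step to the edges that were below $v$, of which there are at least $s$. Afterwards these edges lie below no large vertex, and no vertex ever becomes large. So no edge is charged twice, and there are at most $M/s$ steps. When no large vertex remains, each resulting block of the first kind has fewer than $s$ edges. Each resulting block of the second kind has at most $2+2(s-1)$ edges.
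\end{proof}

\begin{restate}{thm:upper}
Every forest $F$ with $m$ edges has $R(F)\leq R^*(F)\leq 576\sqrt m$. Moreover, for every large $m$ there is a tree $T$ with $m$ edges and $R^*(T)=\Omega(\sqrt m)$.
\end{restate}

\begin{proof}
Lemma \ref{lem:starlower} gives the second statement. For the first we may assume that $m>576$, since otherwise we can delete every edge. Let $h\geq0$ be the least integer with $(48\cdot2^h)^2\geq m$. Then $24\cdot2^h<\sqrt m$.

Root each component of $F$, and regard $F$ as a paired forest with no hubs. We maintain a balanced set of \textit{finished} blocks, which is initially empty. There is one round for each of $s=2^h,2^{h-1},\dots,1$. At the start of the round for $s$, the unfinished blocks have at most $M:=(48s)^2$ edges in total.

In this round, first apply Lemma \ref{lem:cut} to the unfinished blocks. This deletes at most $3M/s=6912s$ edges. Then, while there are at least $6\sqrt M=288s$ unfinished blocks, use Lemma \ref{lem:balanced} to find a non-empty balanced set of them, and declare its members finished. At the end of the round the unfinished blocks have at most $288s\cdot2s=M/4$ edges, as required for the next round.

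After the last round the unfinished blocks have at most $576$ edges. Delete them. This removes only whole pairs at the hubs, and the remaining blocks form a balanced set. So we have a bisection into star forests. The number of deleted edges is at most
\[
576+6912(2^{h+1}-1)<576\cdot24\cdot2^h<576\sqrt m.\qedhere
\]
\end{proof}

\section{Forests of small radius}\label{sec:radius}

\subsection{Star forests}

For star forests we match the red part of each star with the blue part of another, around a cycle of odd length.

\begin{restate}{thm:stars}
Every star forest $F$ with $m\geq1$ edges has $R(F)\leq 2\log m+2$. Moreover, for every large $m$ there is a star forest $F$ with $m$ edges and $R(F)=\Omega(\log m)$.
\end{restate}

\begin{proof}
Lemma \ref{lem:powers} with $k=\lfloor\log_3m\rfloor-1$ gives the second statement. For the first, it suffices to bisect the stars with sizes in $[2^j,2^{j+1})$ using at most two deletions, for each integer $j\in[0,\log m]$.

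Assume that there is such a star. If their number is even, set one aside and split it into two equal parts, deleting at most one edge. An odd number $k$ of stars remain. If their total size is odd, delete one edge. Let the resulting sizes be
\[
2^j-1\leq d_1\leq\dots\leq d_k\leq2^{j+1}-1.
\]
With indices modulo $k$, define
\[
2x_i:=d_i+(d_{i+2}-d_{i+1})+(d_{i+4}-d_{i+3})+\dots+(d_{i+k-1}-d_{i+k-2}).
\]
Each $x_i$ is an integer because the total size is even, and $x_i+x_{i+1}=d_i$. The only bracket that can be negative is $d_1-d_k$. So $2x_i\geq2d_1-d_k\geq-1$, which implies $x_i\geq0$. Give the $i$-th star $x_i$ red edges and $x_{i+1}$ blue edges. Both colour classes then consist of stars of sizes $x_1,\dots,x_k$.
\end{proof}

\subsection{Radius two}

Let $F$ be a forest of radius at most $2$ with $m$ edges, where $m$ is large. We may assume that $F$ has no isolated vertices. Root each component so that every vertex has depth at most $2$. A vertex $u$ of depth $1$ is a \textit{middle vertex}. Its \textit{stem} is its parent edge, and $d(u)\geq0$ is its number of children. Let
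\[
B:=2^{\lceil\sqrt{\log m\log\log m}\,\rceil}\quad\text{and}\quad L:=\lfloor\log_Bm\rfloor+1.
\]
In this subsection, $u$ has \textit{level} $0$ if $d(u)<B$, and level $i\geq1$ if $B^i\leq d(u)<B^{i+1}$. The possible levels are $0,\dots,L-1$. Partition the integers in $[0,B)$ into singletons. For $1\leq i<L$, partition those in $[B^i,B^{i+1})$ into intervals of $B^i/8$ integers. Call all these parts \textit{cells}. There are at most $8BL$ cells.

A \textit{couple} is an ordered pair $(u,v)$ of distinct middle vertices of the same level. For an integer $a$ with $0\leq a\leq\min\{d(u),d(v)\}$, we colour the couple \textit{with parameter $a$} as follows.
\begin{itemize}
\item At $u$, the stem and $a$ child edges are blue, and the other child edges are red.
\item At $v$, the stem and $a$ child edges are red, and the other child edges are blue.
\end{itemize}
The $d(u)-a$ red edges at $u$ form a component of the red subgraph, and the $d(v)-a$ blue edges at $v$ form a component of the blue subgraph. We call these \textit{loose stars}. They may have no edges.

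A \textit{unit} is a set of disjoint couples of one of two forms. A \textit{small unit} is a single couple of siblings. A \textit{cyclic unit} on distinct roots $p_1,\dots,p_\ell$ covers all the children of these roots, and each of its couples $(u,v)$ consists of a child $u$ of $p_{j+1}$ and a child $v$ of $p_j$, for some $j$ modulo $\ell$. To colour a unit, colour each of its couples with some parameter, and then possibly swap the colours throughout the unit.

Whatever the parameters, the monochromatic components that contain roots are matched. For a cyclic unit, before any swap, the red component at $p_j$ is isomorphic to the blue component at $p_{j+1}$. If all the undeleted stems at a root belong to small units, then the red and blue components at that root are isomorphic. So only the loose stars need attention. A set of vertex-disjoint units is \textit{balanced} if its members can be coloured so that the red and blue loose stars have the same multiset of sizes.

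\begin{lemma}\label{lem:units}
Every set of $N:=\lfloor2(8BL)^2\log(2m+1)\rfloor+1$ vertex-disjoint units has a non-empty balanced subset.
\end{lemma}

\begin{proof}
The \textit{kind} of a couple $(u,v)$ is the pair of cells containing $d(u)$ and $d(v)$. For each unit and each kind, record the number of couples of that kind and the sum of $d(u)-d(v)$ over them. The subset sums take at most $(2m+1)^{2(8BL)^2}<2^N$ values. Let $I$ and $J$ be given by Lemma \ref{lem:cancel}. We swap the colours on the units in $J$, and choose the parameters separately for each kind.

Fix a kind $(\alpha,\beta)$ that occurs in $I\cup J$. Let its couples in $I$ be $(u_j,v_j)$ and its couples in $J$ be $(u'_j,v'_j)$, for $j\in[k]$. Let $W:=0$ if they have level $0$, and $W:=B^i/8$ if they have level $i\geq1$. All these vertices have at least $8W$ children. The numbers
\[
\varepsilon_j:=\bigl(d(v'_j)-d(v_j)\bigr)-\bigl(d(u'_j)-d(u_j)\bigr)
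\]
lie in $[-2W,2W]$ and sum to zero. Reorder the indices so that every partial sum lies in $[-2W,2W]$. This is the one-dimensional Steinitz lemma: whenever the current sum is non-zero, take next a term of the opposite sign. Now let
\[
z_j:=\min\beta-3W+\varepsilon_1+\dots+\varepsilon_{j-1},\qquad
a_j:=d(v_j)-z_j,\qquad a'_j:=a_j+d(u'_j)-d(u_j).
\]
Then $z_{k+1}=z_1$, while $W\leq a_j\leq6W$ and $0\leq a'_j\leq7W$. So we may use $a_j$ as the parameter of $(u_j,v_j)$ and $a'_j$ as the parameter of $(u'_j,v'_j)$.

The red loose star at $u_j$ and the blue loose star at $u'_j$ both have size $d(u_j)-a_j$. The blue loose star at $v_j$ has size $z_j$, and the red loose star at $v'_j$ has size $d(v'_j)-a'_j=z_{j+1}$. Hence $I\cup J$ is balanced.
\end{proof}

It remains to find cyclic units. Let $K:=\lfloor(L+1)\log(m+1)\rfloor+1$. Two roots are \textit{similar} if, for each level, their numbers of children of that level are both zero, or lie in a common interval $[(1+1/K)^t,(1+1/K)^{t+1})$ with $t$ an integer. Since $(1+1/K)^K\geq2$, there are at most $(K\log m+2)^L$ similarity classes.

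\begin{lemma}\label{lem:cyclic}
Among any $K$ similar roots, some non-empty subset carries a cyclic unit.
\end{lemma}

\begin{proof}
Assign to each root the vector consisting of $1$ followed by its numbers of children of each level. The subset sums take at most $(m+1)^{L+1}<2^K$ values. Lemma \ref{lem:cancel} gives two disjoint sets with equal sums, and hence with a common size $k$, where $1\leq k\leq K/2$. List their members alternately as $p_1,\dots,p_{2k}$.

Fix a level, let $n_j$ be the number of children of $p_j$ of that level, and let $\nu:=\min_jn_j$. By similarity, $\nu\leq n_j\leq\nu+\nu/K$ for all $j$. Define $x_0:=\lfloor\nu/2\rfloor$ and, for $t\in[k]$,
\[
x_{2t}:=x_0+\sum_{j=1}^t(n_{2j}-n_{2j-1})\quad\text{and}\quad x_{2t-1}:=n_{2t-1}-x_{2t-2}.
\]
The displayed sum is an integer of absolute value at most $k\nu/K\leq\nu/2$, and it vanishes for $t=k$. So $0\leq x_{2t}\leq\nu$, every $x_j$ is non-negative, and $x_{2k}=x_0$. Also $x_{j-1}+x_j=n_j$ for each $j\in[2k]$. We can therefore couple $x_j$ children of $p_{j+1}$ with $x_j$ children of $p_j$, for every $j$, using each child of this level exactly once. Doing so for every level gives a cyclic unit.
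\end{proof}

\begin{restate}{thm:radius}
Every forest $F$ of radius at most $2$ with $m$ edges has $R(F)\leq 2^{O(\sqrt{\log m\log\log m})}$.
\end{restate}

\begin{proof}
Apply Lemma \ref{lem:cyclic} repeatedly, until fewer than $K$ roots of each similarity class are unused. This gives disjoint cyclic units, each on at most $K$ roots. By repeated use of Lemma \ref{lem:units}, all but fewer than $N$ of these units form a balanced set. The number of roots outside this set is at most
\[
U:=K(K\log m+2)^L+KN.
\]
At each of these roots, arrange the children into small units, leaving over at most one child of each level. By Lemma \ref{lem:units} again, all but fewer than $N$ of the small units form a balanced set.

Colour the two balanced sets so that their loose stars are matched. At most $LU+2N$ middle vertices lie in neither set. For each of them, delete its stem and split its child edges equally between the colours, deleting at most one more edge. The non-trivial red and blue components can now be paired up by isomorphism. Hence $R(F)\leq2(LU+2N)$.

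Finally, $K=O(\log^2m)$ and $N=O(B^2\log^3m)$. The logarithm of our bound is therefore $O(L\log\log m+\log B)=O(\sqrt{\log m\log\log m})$.
\end{proof}

\section{Open Problems}

The main remaining problem is to close the gap between Theorems \ref{thm:upper} and \ref{thm:lower}. We conjecture that $R(T)\leq m^{o(1)}$ for every tree $T$ with $m$ edges. By Lemma \ref{lem:starlower}, any bound of order less than $\sqrt m$ must use monochromatic components other than stars, as the proof of Theorem \ref{thm:radius} does.

For forests of radius at most $2$, we ask whether the factor $\sqrt{\log\log m}$ can be removed from the exponent in Theorem \ref{thm:radius}. It would also be interesting to know whether $R(G)=O(m^{1-\varepsilon})$ for every planar graph $G$ with $m$ edges, for some fixed $\varepsilon>0$.

\end{document}
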